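\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,mdframed,hyperref}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\target}{v^{*}}
\newcommand{\un}{\mathbf{u}_n}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algo}[theorem]{Algorithm}

\title{Noisy Binary Search down to the Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected number of comparisons needed to find a target among $n$ sorted elements with failure probability $\delta$, when each comparison is wrong independently with probability $p<1/2$.
Let $I$ be the capacity of one comparison in nats and let $D=(1-2p)\ln\frac{1-p}{p}$.
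For a uniformly random target, Dereniowski, \L{}ukasiewicz and Uzna\'nski proved the upper bound $(\ln n+\ln\delta^{-1}+3\ln 2)/I$, and Gu and Xu found the optimum within a factor $1\pm o(1)$ for fixed $p$.
We give an explicit formula for the optimum, with upper and lower bounds that are uniform in $n$, $p$ and $\delta$.
It includes the exact coefficient of the term of order $1/I$.
For large $n$ it reads
\[
\frac{\ln n}{I}+\frac{2}{D}\ln\frac{1}{2e\delta}\quad\text{if }\delta\le\frac1{2\ln n},
\qquad\qquad
(1-\delta)\Big(\frac{\ln n}{I}+\frac{2\ln\ln n}{D}\Big)\quad\text{otherwise}.
\]
The formula is accurate to $\bigo(\log(1/I))$ queries plus a fraction of $1/I$ that vanishes as $n/\delta\to\infty$.
It is attained by always asking the most balanced comparison.
We also obtain such a formula for every prior when $\delta$ is small, and we show that an adversarially placed target costs only a further factor of $1+n^{-\Omega(1)}$.
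\end{abstract}

\textbf{Keywords:} Noisy Binary Search, Query Complexity, Probabilistic Bisection, Lower Bounds

\section{Introduction}

\subsection{Problem statement}

An unknown \emph{target} $\target$ lies in $\{1,\dots,n\}$, where $n\ge2$.
In each step a \emph{strategy} picks $k\in\{1,\dots,n-1\}$ and asks whether $\target\le k$.
The answer is wrong with a known probability $0<p<\frac12$, independently of everything else.
The strategy may be adaptive and randomized, and after some number $T$ of queries it stops and names an element.

Suppose that the target is drawn from a known prior $\pi$ with full support.
We write $\opt(\pi,\delta)$ for the infimum of $\E[T]$ over strategies that fail with probability at most $\delta$.
Our main case is the uniform prior $\un$.
In the \emph{adversarial} setting both guarantees must hold for every fixed target, and the optimum is denoted by $\opt_{\mathrm{adv}}(n,\delta)$.

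All logarithms are natural, and \emph{all constants hidden in $\bigo(\cdot)$ and $\Omega(\cdot)$ are absolute}. Put
\[
\iota(z)=\tfrac{1+z}{2}\ln(1+z)+\tfrac{1-z}{2}\ln(1-z),\qquad
\theta=1-2p,\qquad I=\iota(\theta),\qquad D=\theta\ln\tfrac{1-p}{p}.
\]
Here $I$ is the most information that one answer can carry, and $D$ is the divergence between the two possible laws of an answer.
As $p\to\frac12$ we have $D\sim4I\sim2\theta^2$.
So a slack of one bit in a bound stands for order $\theta^{-2}$ queries.

\subsection{Overview of the results}

For a distribution $\pi$ with entropy $H(\pi)$ and an element $i$, let
\[
A_i=\sum_{j<i}\pi_j,\quad B_i=\pi_i,\quad C_i=\sum_{j>i}\pi_j,\qquad
a_i=\frac{A_i}{B_i},\quad c_i=\frac{C_i}{B_i},\quad m_i=\min\{a_i,c_i\}.
\]
The \emph{ratios} of $i$ are $a_i$ and $c_i$, with $a_1=0$ and $c_n=0$ left out.
Let $G(z)=-\ln(1-z^2)-2\iota(z)$.
Let $\tau(m)=(2m+1)\ln(1+1/m)-2$ for $m>0$, with the convention $\tau(0)=0$.
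Our results are expressed through the potential
\[
\Psi(\pi)=\sum_{i=1}^n\Psi_i,\qquad \Psi_i=B_i\,\tau(m_i)+G\big((B_i-|A_i-C_i|)^+\big).
\]
With $s=2-\pi_1-\pi_n$, define
\begin{equation}\label{eq:Q}
Q(\pi,\delta)=\frac{H(\pi)}{I}+\frac{s\ln(s/\delta)-2(s-1)-4\ln2-\Psi(\pi)}{D}.
\end{equation}
Finally, let
\[
\delta_0=\min\Big\{\delta,\frac1{2\ln n}\Big\},\qquad \Lambda=1+\ln\min\{n,1/\theta\}.
\]

\begin{theorem}\label{thm:main}
For all $n\ge2$, $0<p<\frac12$ and $0<\delta<1$, the optimal expected number of queries for a \textbf{uniformly random target} is
\[
\opt(\un,\delta)=\frac{1-\delta}{1-\delta_0}\,Q(\un,\delta_0)\pm\bigo\big(\Lambda+\delta_0^{1/4}/I\big).
\]
\end{theorem}

The error is $o(1/I)$ whenever $p\to\frac12$ and $n/\delta\to\infty$, at any relative speed.
Hence the numerical constants in~\eqref{eq:Q} are sharp.
If $\delta_0\le\theta^8$, the error is $\bigo(1+\log\theta^{-1})$ queries, and if moreover $n$ is bounded, it is $\bigo(1)$ queries however close $p$ is to $\frac12$.
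For large $n$ the formula simplifies.

\begin{corollary}\label{cor:large}
If $\delta\le1/(2\ln n)$, then
\[
\opt(\un,\delta)=\frac{\ln n}{I}+\frac2D\ln\frac1{2e\delta}\pm\bigo\Big(\Lambda+\frac{\delta^{1/4}+n^{-1}\ln(n/\delta)}{I}\Big).
\]
If $\delta\ge1/(2\ln n)$, then
\[
\opt(\un,\delta)=(1-\delta)\Big(\frac{\ln n}{I}+\frac{2\ln\ln n}{D}\Big)\pm\bigo\Big(\Lambda+\frac{(\ln n)^{-1/4}}{I}\Big).
\]
\end{corollary}

The next two theorems remove the assumption of a uniform target.

\begin{theorem}\label{thm:prior}
Let $0<\delta\le\frac1{12}$, and let $\pi$ be \textbf{any prior} whose ratios are all at least $6\delta$. Then
\[
Q(\pi,\delta)-\bigo\Big(\Lambda+\frac{\delta^{1/4}+\delta\ln n}{I}\Big)\le\opt(\pi,\delta)\le Q(\pi,\delta)+\bigo\Big(\Lambda+\frac{\sqrt\delta}{I}\Big).
\]
The upper bound is attained by Algorithm~\ref{alg:search}, with a threshold drawn from at most two values.
\end{theorem}

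Thus, for every prior and all small enough $\delta$, greedy bisection is within $\bigo(\Lambda)$ queries of the best strategy.

\begin{theorem}\label{thm:adv}
For all $n$ above an absolute constant, $0<p<\frac12$ and $0<\delta<1$, the optimum for an \textbf{adversarial target} is
\[
\opt_{\mathrm{adv}}(n,\delta)=\big(1\pm n^{-\Omega(1)}\big)\frac{1-\delta}{1-\delta_0}\Big(\frac{\ln n}{I}+\frac2D\ln\frac1{2e\delta_0}\Big)\pm\bigo\big(\Lambda+\delta_0^{1/4}/I\big).
\]
\end{theorem}

We have not optimized the exponents or the hidden constants.
When $n$ and $1/\delta$ are both bounded, Theorem~\ref{thm:main} gives only $\bigo(1/I)$.
We also leave open whether $\Lambda$ can be replaced by $1$.

\subsection{Comparison with previous works}

\begin{table}[htb]
\caption{Expected query complexity for a uniform target.}
\label{tab:known}
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
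\toprule
\emph{Type} & \emph{Bound} & \emph{Reference}\\
\midrule
Upper & $\frac1I\big(\ln n+\ln\delta^{-1}+\ln\frac{1-p}{p}\big)$ & \cite{BZ}\\
Upper & $\frac1I\big(\ln n+\ln\delta^{-1}+3\ln2\big)$ & \cite{DLU}\\
Both, fixed $p$ & $(1\pm o(1))\big((1-\delta)\frac{\ln n}{I}+\frac{2\ln\delta^{-1}}{D}\big)$ & \cite{GX}\\
Lower, fixed $p,\delta$ & $(1-\delta)\big(\frac{\ln n}{I}+(1-o(1))\frac{\ln\ln n}{D}\big)$ & follows from \cite{Yavas}\\
Both, all $n,p,\delta$ & $\frac{1-\delta}{1-\delta_0}Q(\un,\delta_0)\pm\bigo(\Lambda+\delta_0^{1/4}/I)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Upper bounds}
Table~\ref{tab:known} lists the closest results.
Burnashev and Zigangirov~\cite{BZ} obtained the leading term $\ln n/I$.
Our starting point is the theorem of Dereniowski, \L{}ukasiewicz and Uzna\'nski~\cite{DLU}, in which the remaining constant is three bits for every $p$.
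Both algorithms randomize between the two comparisons next to the posterior median.
Gu and Xu~\cite{GX} added a verification stage.
This lowers the coefficient of $\ln\delta^{-1}$ to $2/D\le1/(2I)$, at the price of a factor $1+o(1)$ on the whole bound.
Theorem~\ref{thm:main} removes that factor and determines the lower-order terms that it hides.
Theorem~\ref{thm:adv} sharpens the adversarial bounds of~\cite{DLU,GX}.
We obtain the factor $1-\delta$ by sometimes giving up at once, a device taken from Ben-Or and Hassidim~\cite{BH}.

\subsubsection{Lower bounds}
The lower bound of~\cite{GX} is for fixed $p$.
The case of arbitrary $p$ is recorded as open in~\cite{DLU}, where it is also noted that no lower bound was known on the lower-order terms that depend on $n$.
Theorem~\ref{thm:main} addresses both points.

A search strategy is also a variable-length feedback code for the binary symmetric channel, so converse theorems for such codes apply to it~\cite{Burnashev}.
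The recent converse of Yavas~\cite{Yavas} yields the fourth row of Table~\ref{tab:known}.
By Corollary~\ref{cor:large}, the true $\ln\ln n$ term for comparisons is twice as large.

\subsection{Overview of the techniques}

An unbalanced query gives less than $I$ nats, and we call the missing fraction its \emph{waste}.
The expected length of a search is the entropy removed, divided by $I$, plus the total waste.
We show that $\Psi/D$ counts the waste up to $\bigo(\Lambda)$.
Bisection wastes at most the growth of $\Psi/D$ (Lemma~\ref{lem:upper}), and every strategy wastes at least that much (Lemma~\ref{lem:lower}).

The reason is that a comparison changes only one of $a_i,c_i$, and does so as a martingale when $i$ is the target.
So each element poses a control problem in two variables.
As $\theta\to0$, the best move in this problem is to change the larger variable, and the most balanced comparison does so for all elements simultaneously.
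For positive $\theta$ the moving ratio can overshoot the other one.
We pay for this only once $m_i\le\theta^{-2}$, which is the source of $\Lambda$.

Pairs of martingales of which only one moves at a time are the bi-martingales of Aumann and Hart~\cite{AH}.
Charging the lost capacity to a function of the posterior also appears in~\cite{Yavas}, with a potential based on the average log-odds of~\cite{NJW}.
That paper shows, using R\'enyi entropy, that good codes stop when they are either almost sure or almost surely wrong.
We need a related fact in Section~\ref{sec:lowermain} and prove it by concentration.
The new ingredients here are the potential $\Psi$ and its two-sided analysis.

\subsection{Other related work}
Querying the posterior median goes back to Horstein~\cite{Horstein}; see~\cite{WFH} for its analysis on a continuous domain.
Jacka, Warren and Windridge~\cite{JWW} solved exactly a different allocation problem, that of finding the majority outcome of three diffusions.
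Gretta and Price~\cite{GP} obtained the sharp leading constant for search with noise that varies with the position.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{The noise parameters}
Let $\Gamma=\frac{1-p}{p}$ and $\ell=\ln\Gamma\ge2\theta$, so that $D=\theta\ell$. We have
\[
\iota(z)=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)},\qquad G(z)=\sum_{k\ge2}\frac{(2k-2)z^{2k}}{k(2k-1)},\qquad D=\sum_{k\ge1}\frac{2\theta^{2k}}{2k-1}.
\]
So $G$ is even, convex and nonnegative. Comparing coefficients gives, for $|z|\le1$,
\begin{equation}\label{eq:constants}
\frac{\theta^2}2\le I\le\theta^2,\qquad \iota(\theta z)\le z^2I,\qquad D-4I=G(\theta)\le\theta^2D,\qquad \kappa:=\frac1I-\frac4D\in[0,2].
\end{equation}
If $\theta\le\frac12$, then $\Gamma\le3$ and $\ell\le\Gamma-1=\bigo(\theta)$.
If $\theta>\frac12$, then $\Gamma>3$ and $1<\ell<2D$.
The binary entropy is denoted by $h$, and it satisfies $h(x)\le x\ln(e/x)\le2\sqrt x$.
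We write $\logit x=\ln\frac x{1-x}$.

\paragraph*{One step of the search}
From now on $A_i,B_i,C_i,H,\Psi$ and similar symbols refer to the current posterior.
For such a quantity $U$, we write $U(t)$ for its value after $t$ queries and $U'$ for its value after the next answer.
Its \emph{drift} $\partial U$ is the expectation of $U'-U$ given the past, the random bits of the strategy and the current query.
Let $\pi$ be the prior and $\E_i$ the expectation given $\target=i$.
By Bayes' rule, $\E[B_i(S)U]=\pi_i\E_i[U]$ whenever $U$ is determined at a bounded stopping time $S$.
For a single step, $\partial(B_iU)=B_i(\E_i[U']-U)$.

Suppose that $k$ is queried, and let $F=A_k+B_k$ and $z=2F-1$.
The answers yes and no have probabilities $(1\pm\theta z)/2$.
They multiply the mass of each $i\le k$ by
\begin{equation}\label{eq:rho}
\rho=\frac{1\pm\theta}{1\pm\theta z},\qquad\text{where}\qquad\E[\rho]=1,\qquad\Var\rho=\frac{\theta^2(1-z)^2}{1-\theta^2z^2},
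\end{equation}
and they change $\logit F$ by $\pm\ell$. For $i\le k$ and $\alpha=(1-F)/C_i\in(0,1]$ we have
\begin{equation}\label{eq:ratio}
a_i'=a_i,\qquad c_i'=c_i\,(1-\alpha+\alpha\Gamma^{\mp1}),\qquad\E_i[c_i']=c_i.
\end{equation}
Reversing the order swaps $A_i$ with $C_i$ and $z$ with $-z$, and it preserves $\Psi_i$.
We write formulas for $i\le k$, and \emph{for $i>k$ they are to be read in the reversed order}.

The information carried by the answer is $J=I-\iota(\theta z)$.
It equals the expected drop both of $H$ and of $h(F)=\ln2-\iota(z)$.
Moreover $1-z'^2=(1-z^2)(1-\theta^2)/(1\pm\theta z)^2$, so $-\ln(1-z^2)$ has drift $-\ln(1-\theta^2)+2\iota(\theta z)=D-2J$. Hence
\begin{equation}\label{eq:drifts}
\partial H=-J,\qquad\partial\iota(z)=J,\qquad\partial G(z)=D-4J.
\end{equation}
The \emph{waste} of the query is $w=1-J/I\in[0,z^2]$. For a bounded stopping time $T$,
\begin{equation}\label{eq:waste}
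\E[T]=\frac{H(0)-\E[H(T)]}{I}+\E\sum_{t<T}w(t).
\end{equation}

\paragraph*{The potential}
Let $s_i\in\{1,2\}$ be the number of ratios of $i$, and let $b_i=2(s_i-1)+4\ln2$.
The symbol $\sum_x$ denotes a sum over the ratios of the element at hand.
The next two lemmas are calculations, given in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:size}
We have $\Psi_i\ge0$, and the following hold.
\begin{enumerate}
\item[(a)] If $1<i<n$, then $\Psi_i\le2B_i\ln(1+1/m_i)$. In particular, $\Psi(\un)=\bigo(n^{-1}\ln n)$.
\item[(b)] $\Psi_i/B_i=\sum_x\ln^+(1/x)\pm\bigo(1)$.
\item[(c)] If all ratios of $i$ are at most $y\le\frac12$, then $\Psi_i/B_i=\sum_x\ln(1/x)-b_i\pm\bigo(\sqrt y)$.
\end{enumerate}
\end{lemma}

For a function $r$ on $\mathbb R$ put $[r]_i=\int_{A_i}^{A_i+B_i}r(\logit x)\,dx$.
Let $g(y)=2(\sinh y-y)^+$. Differentiation gives
\begin{equation}\label{eq:g}
\frac{d}{dx}G\big((2x-1)^+\big)=g(\logit x),\qquad g'(y)+g''(y)=2(e^y-1)^+.
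\end{equation}
Let $\lambda(a,c)=0$ for $c\ge a$, and for $0<c<a$ let
\begin{equation}\label{eq:lambda}
\lambda(a,c)=\int_c^a\frac{a+c-2x}{x(1+x)}\,dx=\int_0^a(x-c)^+(a-x)\frac{1+2x}{x^2(1+x)^2}\,dx.
\end{equation}
The second form follows by integration by parts. It holds for all $c>0$ and shows that $\lambda$ is convex in~$c$.

\begin{lemma}\label{lem:onesided}
For every $i<n$ we have $\Psi_i=B_i\tau(a_i)+[g]_i-B_i\lambda(a_i,c_i)$.
\end{lemma}

This form of $\Psi_i$ is suited to a query on the right of $i$. For $i>k$ we use its mirror image, following our convention.

\begin{lemma}\label{lem:drift}
Fix any query.
\begin{enumerate}
\item[(a)] Let $r$ be $C^1$, piecewise $C^2$ and zero near $-\infty$. If $r'+r''\ge0$ on $(-\infty,|\logit F|+\ell]$, then $\partial[r]_i\ge0$ for every $i$.
\item[(b)] Let $X_i=\partial[g]_i$ and $Y_i=\partial(B_i\lambda(a_i,c_i))$. Then
\[
\partial\Psi_i=X_i-Y_i,\qquad X_i\ge0,\qquad Y_i\ge0,\qquad\sum_iX_i=D-4J.
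\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After the answer, $[r]_i$ becomes $\int_{A_i}^{A_i+B_i}\rho\,r(\logit(\rho x))\,dx$, where $\logit(\rho x)\le\logit F+\ell$.
The second derivative of $u\mapsto u\,r(\logit u)$ is $(r'+r'')(\logit u)/(u(1-u)^2)$.
So this function is convex on the relevant range, and Jensen's inequality with $\E[\rho]=1$ gives the claim.

(b) By~\eqref{eq:ratio}, $B_i\tau(a_i)$ has no drift, and $Y_i\ge0$ by the convexity of $\lambda$.
Part (a) gives $X_i\ge0$.
By~\eqref{eq:g}, the terms $[g]_i$ add up to $G(z^+)$ over $i\le k$ and to $G((-z)^+)$ over $i>k$.
Their total is $G(z)$, so~\eqref{eq:drifts} applies.
\end{proof}

\paragraph*{Active elements}
Let $S_i$ be the first time at which $m_i\le\theta^{-2}$. We call $i$ \emph{active} at all times $t\ge S_i$.
The elements $1$ and $n$ are active from the start.
If $S_i>0$, then $m_i\ge\theta^{-2}/\Gamma$ up to and including time $S_i$.
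During this period $\Psi_i\le2B_i\ln(1+\Gamma\theta^2)=\bigo(D)B_i$ by Lemma~\ref{lem:size}(a).
Therefore, for bounded $T$,
\begin{equation}\label{eq:active}
\E\sum_{t<T}\ \sum_{i\text{ active}}\partial\Psi_i=\sum_i\E\big[\Psi_i(T)-\Psi_i(S_i\wedge T)\big]=\E[\Psi(T)]-\Psi(0)\pm\bigo(D).
\end{equation}
At time $S_i$ we have $m_i\le\mu_i:=\min\{\theta^{-2},m_i(0)\}$. Since $1+m_i(0)\le1/\pi_i$,
\begin{equation}\label{eq:mu}
\sum_i\pi_i\ln(1+\mu_i)\le\min\{\ln(1+\theta^{-2}),H(\pi)\}=\bigo(\Lambda).
\end{equation}

\paragraph*{The remaining cost}
For a parameter $\eta>0$ define the following functions of the posterior:
\[
\beta_i=s_i\ln(e/\eta)-b_i,\qquad R=\sum_i(\beta_iB_i-\Psi_i),\qquad W=\frac HI+\frac RD.
\]
One can think of $W$ as the remaining cost of the search when a failure is priced at $1/(D\eta)$ queries.
Since $\sum_i\beta_iB_i$ is a martingale, \eqref{eq:waste} and~\eqref{eq:active} give, for bounded $T$,
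\begin{equation}\label{eq:master}
\E[T]=W(0)-\E[W(T)]+\E\sum_{t<T}\Big(w-\frac1D\sum_{i\text{ active}}(X_i-Y_i)\Big)\pm\bigo(1).
\end{equation}
The function $\eta\mapsto s\ln(e/\eta)-\delta/\eta$ is largest at $\eta=\delta/s$, where it equals $s\ln(s/\delta)$. Hence
\begin{equation}\label{eq:dual}
W(0)-\frac{\delta}{D\eta}\le Q(\pi,\delta),\qquad\text{with equality for }\eta=\delta/s.
\end{equation}

\section{Binary Search Algorithm}\label{sec:upper}

\begin{mdframed}
\begin{algo}\label{alg:bisect}\textup{(Bisection step.)}

\medskip\noindent
Query the largest $k$ with $A_k\le C_k$, and update the posterior by Bayes' rule.
\end{algo}
\end{mdframed}

The difference $A_i-C_i$ increases with $i$. So $1\le k<n$, and $a_i\le c_i$ holds exactly for $i\le k$.
By~\eqref{eq:ratio}, \emph{a bisection step changes only the larger of $a_i,c_i$, for every $i$}.
In particular, $m_i$ never increases.

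\begin{lemma}\label{lem:upper}
If all queries are bisection steps and $T$ is a bounded stopping time, then
\[
\E[T]\le W(0)-\E[W(T)]+\bigo(\Lambda).
\]
\end{lemma}
\begin{proof}
We charge the waste of a step to the element $j=k$ if $z\ge0$, and to $j=k+1$ otherwise.
The two cases are mirror images, so assume $z\ge0$. Then $A_j\le1-F$ and $z\le B_j$.

\emph{Step 1: $X_j\ge Dw$.}
By~\eqref{eq:g}, $\sum_{i\ne j}[g]_i=G((2A_j-1)^+)+G((-z)^+)$, which is zero before the answer.
After a yes-answer only the first term can be positive, and
\[
2A_j'-1\le\frac{(1-z)(1+\theta)}{1+\theta z}-1\le\frac{\theta-z}{1+\theta z}.
\]
After a no-answer only the second term can be positive, and $-z'=\frac{\theta-z}{1-\theta z}$.
Both fractions are at most $\theta$, and $G(u)\le uG(\theta)/\theta$ on $[0,\theta]$.
Weighting the two answers by $(1\pm\theta z)/2$ gives
\[
\sum_{i\ne j}X_i\le G(\theta)(1-z/\theta)^+\le G(\theta)(1-z^2)\le(D-4I)J/I.
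\]
By Lemma~\ref{lem:drift}(b), $X_j\ge D-4J-(D-4I)J/I=Dw$.

\emph{Step 2: the steps with inactive $j$ have expected total waste at most $16$.}
An inactive element has $B_i\le1/(1+2\theta^{-2})\le\min\{\frac13,\frac{\theta^2}2\}$.
So for inactive $j$, \eqref{eq:rho} gives $\Var\rho\ge\theta^2/4$, and
\[
w\le z^2\le B_j^2\le4\theta^{-2}\,\partial(B_j^2).
\]
Every $B_i^2$ has nonnegative drift.
The waste in question is thus at most $4\theta^{-2}\sum_{i:S_i>0}\E[B_i(S_i\wedge T)^2]$.
For these $i$ we have $B_i(S_i\wedge T)\le\min\{1,\Gamma\theta^2/2\}\le4\theta^2$ and $\E[B_i(S_i\wedge T)]=\pi_i$, which gives the bound $16$.

\emph{Step 3: the overshoots.}
Before a bisection step $\lambda(a_i,c_i)=0$, and after it this term equals $\lambda(m_i,m_i')$. Hence
\[
\E\sum_{S_i\le t<T}Y_i=\pi_i\,\E_i\sum_{S_i\le t<T}\lambda\big(m_i(t),m_i(t+1)\big).
\]
For $m/\Gamma\le m'\le m$, the two forms in~\eqref{eq:lambda} give
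\[
\lambda(m,m')\le\ell\,(m-m')\qquad\text{and}\qquad\lambda(m,m')\le(\Gamma-1)^2\int_{m'}^m\frac{2\,dx}{1+x}.
\]
Since $m_i$ never increases, both bounds telescope along every run.
If $\theta>\frac12$, the first gives a total of at most $4\ell=\bigo(D)$.
If $\theta\le\frac12$, the second gives $\bigo(D)\ln(1+\mu_i)$.
By~\eqref{eq:mu}, $\E\sum_{t<T}\sum_{i\text{ active}}Y_i=\bigo(D\Lambda)$.

The lemma follows by inserting the three steps and $X_i\ge0$ into~\eqref{eq:master}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prior} (The upper bound)}

\begin{mdframed}
\begin{algo}\label{alg:search}\textup{(Search with threshold $\eta\le\frac12$.)}

\medskip\noindent
Start from the prior $\pi$.\\
Repeat Algorithm~\ref{alg:bisect} until some element $v$ has $\max\{a_v,c_v\}\le\eta$.\\
Return $v$.
\end{algo}
\end{mdframed}

\begin{lemma}\label{lem:risk}
Let $\err(\eta)$ be the failure probability of Algorithm~\ref{alg:search}.
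If all ratios of $\pi$ are at least $\eta$, then $\eta/(2\Gamma)\le\err(\eta)\le2\eta$ and
\[
\E[T]+\frac{\err(\eta)}{D\eta}\le W(0)+\bigo\big(\Lambda+\sqrt\eta/D\big).
\]
\end{lemma}
\begin{proof}
A ratio changes only when it is the larger one of its element, and then it exceeds $\eta$, since the algorithm has not stopped.
So all ratios stay at least $\eta/\Gamma$.
By Lemma~\ref{lem:size}(b), $W$ is bounded during the run.
Applying Lemma~\ref{lem:upper} to $T\wedge N$ and letting $N\to\infty$ shows that $\E[T]<\infty$ and that the lemma holds for $T$.

At the end the ratios of $v$ lie in $[\eta/\Gamma,\eta]$ and $B_v\ge\frac12$.
The conditional failure probability is $\xi=1-B_v=B_v\sum_xx$, which gives the bounds on $\err(\eta)$.
For $x=\eta e^{-u}$ with $0\le u\le\ell$ we have
\[
x/\eta-\ln(ex/\eta)=e^{-u}-1+u\le\min\{\ell,\ell^2/2\}=\bigo(D).
\]
So Lemma~\ref{lem:size}(c) yields
\[
\beta_vB_v-\Psi_v\ge B_v\sum_x\ln(ex/\eta)-\bigo(\sqrt\eta)\ge\xi/\eta-\bigo(D+\sqrt\eta).
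\]
For $i\ne v$, Lemma~\ref{lem:size}(b) gives $\beta_i-\Psi_i/B_i\ge-\bigo(1+\ell)\ge-\bigo(1+D)$, and these elements have total mass at most $2\eta$.
Hence $W(T)\ge R(T)/D\ge\xi/(D\eta)-\bigo(1+\sqrt\eta/D)$, and we take expectations.
\end{proof}

It remains to choose the threshold. For $\eta\in[\delta/2,6\delta]$, Lemma~\ref{lem:risk} and~\eqref{eq:dual} give
\begin{equation}\label{eq:tune}
\E[T]\le Q(\pi,\delta)+\frac{\delta-\err(\eta)}{D\eta}+\bigo\big(\Lambda+\sqrt\delta/I\big).
\end{equation}
If $\theta>\frac12$, take $\eta=\delta/2$. Then $\err(\eta)\le\delta$, and the middle term is at most $2/D=\bigo(1)$.

If $\theta\le\frac12$, then $\err(\delta/2)\le\delta\le\err(6\delta)$.
Repeated halving of the interval gives arbitrarily close thresholds $\eta_-,\eta_+$ with $\err(\eta_-)\le\delta\le\err(\eta_+)$.
Choose between them at random so that the failure probability is exactly $\delta$.
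Then $\delta-\err(\eta)$ has mean zero, so the mean of the middle term in~\eqref{eq:tune} is at most $1$ once the thresholds are close enough.
\qed

\subsection{Proof of Theorem~\ref{thm:main} (The upper bound)}\label{sec:uppermain}

All ratios of $\un$ are at least $1$, so the bound just proved applies for every failure probability up to $\frac1{12}$.
If $\delta_0$ exceeds any given absolute constant, then $n$ is bounded.
In that case $\opt(\un,\delta)$ and the main term of Theorem~\ref{thm:main} are both $\bigo(1/I)$ in absolute value, and both directions of the theorem hold.
So \emph{we may assume that $\delta_0$ is smaller than a suitable absolute constant}.

With probability $\frac{1-\delta}{1-\delta_0}$ run the strategy above with failure probability $\delta_0$.
Otherwise return any element without asking a query.
This succeeds with probability at least $1-\delta$ and has the required expected length.
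\qed

\section{Lower Bounds}\label{sec:lower}

\begin{lemma}\label{lem:lower}
Every strategy with $\E[T]<\infty$ satisfies $\E[T]\ge W(0)-\E[W(T)]-\bigo(\Lambda)$.
\end{lemma}
\begin{proof}
A step changes a ratio by a factor of at most $\Gamma$, so $|W(t)|$ grows at most linearly in $t$ by Lemma~\ref{lem:size}(b).
By dominated convergence we may assume that $T$ is bounded.

\medskip\noindent\textbf{High noise: $\theta\le\frac12$.}
Let $\sigma$ and $\sigma_1$ be the $C^1$ functions that vanish near $-\infty$ and satisfy
\[
\sigma''=\tfrac1{10\ell}\mathbf 1_{[-5\ell,5\ell]},\qquad\sigma_1''=\tfrac1\ell\mathbf 1_{[2\ell,3\ell]}.
\]
Then $\sigma(y)-\sigma(-y)=y$ and $0\le\sigma(y)-y^+\le5\ell/4$. Define
\[
Z_i=[\sigma]_i-\int_{A_i}^{A_i+B_i}\ln(x/B_i)\,dx.
\]
Reversing the order preserves $Z_i$, because $\sigma(\logit x)-\ln x$ is invariant under $x\mapsto1-x$.
The subtracted integral is $B_i$ times a function of $a_i$, so it has no drift.
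By Lemma~\ref{lem:drift}(a), $\partial Z_i=\partial[\sigma]_i\ge0$.

Up to $\bigo(1)$, the quotient $Z_i/B_i$ is the average of $\ln(B_i/\min\{x,1-x\})$ over $[A_i,A_i+B_i]$.
On this interval $\min\{x,1-x\}$ is at most $B_i(1+m_i)$, and it is at least the distance from $x$ to the nearer endpoint.
Thus $-\ln(1+m_i)-\bigo(1)\le Z_i/B_i\le\bigo(1)$, and~\eqref{eq:mu} gives
\[
\E\sum_{t<T}\ \sum_{i\text{ active}}\partial Z_i=\sum_i\E\big[Z_i(T)-Z_i(S_i\wedge T)\big]=\bigo(\Lambda).
\]
In view of~\eqref{eq:master} and $Y_i\ge0$, it suffices to show that every query satisfies
\begin{equation}\label{eq:key}
\sum_{i\text{ active}}X_i\le Dw+\bigo(D)\sum_{i\text{ active}}\partial Z_i.
\end{equation}
By symmetry assume $F\ge\frac12$.

\emph{Case 1: $\logit F\le4\ell$.}
Let $K=20\ell(e^{5\ell}-1)=\bigo(D)$.
On $(-\infty,5\ell]$ we have $g'+g''\le K\sigma''$.
Lemma~\ref{lem:drift}(a) applied to $K\sigma-g$ gives $X_i\le K\,\partial Z_i$ for every $i$, and~\eqref{eq:key} follows.

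\emph{Case 2: $\logit F>4\ell$.}
Both before and after the answer we have $\logit F\ge3\ell$.
In this range $[\sigma_1]_i=0$ for $i>k$, and $\sum_{i\le k}[\sigma_1]_i=\int_0^F\sigma_1(\logit x)\,dx$ equals $\iota(2F-1)$ plus an affine function of $F$.
So $\sum_i\partial[\sigma_1]_i=J$ by~\eqref{eq:drifts}. For $y\ge2\ell$,
\[
\kappa D(\sigma_1'+\sigma_1'')\le2\theta(\ell+1)\le3\ell\le g'+g''.
\]
Also $\sigma_1'+\sigma_1''\le10(\sigma'+\sigma'')$ everywhere.
Hence Lemma~\ref{lem:drift}(a) applies to $g-\kappa D\sigma_1$ and to $10\sigma-\sigma_1$, and
\[
\sum_{i\text{ active}}X_i\le\sum_{i=1}^n\partial[g-\kappa D\sigma_1]_i+\kappa D\sum_{i\text{ active}}\partial[\sigma_1]_i
\le(D-4J-\kappa DJ)+20D\sum_{i\text{ active}}\partial Z_i.
\]
Since $D-4J-\kappa DJ=Dw$, this is~\eqref{eq:key}.

\medskip\noindent\textbf{Low noise: $\theta>\frac12$.}
Let $x_0=2^{-10}/\Gamma$. Put $r(x)=\ln(x_0/x)+x/x_0-1$ for $x\le x_0$ and $r(x)=0$ otherwise.
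Let $\zeta(x)=1/(1+\sqrt x)$, which is convex. For a large absolute constant $K$ define
\[
\Xi=\sum_iB_i\sum_x\big(r(x)-KD\zeta(x)\big).
\]
By Lemma~\ref{lem:size}(b), $\Xi=\Psi\pm\bigo(D)$.
By~\eqref{eq:waste} it suffices to prove $\partial\Xi\le Dw$.
This follows once we show that, for $i\le k$ and $c=c_i$,
\begin{equation}\label{eq:crude}
\E_i[r(c')-r(c)]\le Dw+KD\,\E_i[\zeta(c')-\zeta(c)].
\end{equation}
The last expectation is nonnegative. If $c\ge2^{-10}$, the left side is zero, so let $c<2^{-10}$.
As $1-F\le c$ and $I\ge\frac18$, we have
\[
1-w=J/I\le8h(1-F)\le16\sqrt c\le\tfrac12.
\]
The function $r(x)+\ln x$ is concave.
With $\alpha$ as in~\eqref{eq:ratio}, the left side of~\eqref{eq:crude} is therefore at most $\E_i[-\ln(c'/c)]\le\alpha D$.
This proves~\eqref{eq:crude} if $\alpha\le\frac12$.
If $\alpha>\frac12$, then $c'\le2c/3$ with probability $1-p>\frac34$.
Since $\zeta''(x)\ge x^{-3/2}/16$ on $(0,1]$ and $\E_i[c']=c$, we get $\E_i[\zeta(c')-\zeta(c)]=\Omega(\sqrt c)$.
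Now $\alpha D\le Dw+16D\sqrt c$ gives~\eqref{eq:crude} for large $K$.
\end{proof}

Next we bound $W$ at the moment of stopping. Let $\xi=1-\max_iB_i$.
A strategy that fails with probability at most $\delta$ has $\E[\xi(T)]\le\delta$.

\begin{lemma}\label{lem:terminal}
Let $\epsilon>0$ be smaller than a suitable absolute constant, let $L=\ln(1/\epsilon)$, and let $\eta\in[\epsilon/2,\epsilon]$.
Then $0\le\beta_i\le2L$ for all $i$, and every posterior satisfies
\[
R\le\big(\eta^{-1}-\epsilon^{-0.7}\big)\xi+\bigo(\epsilon^{1/4}).
\]
\end{lemma}
\begin{proof}
The bounds on $\beta_i$ follow from its definition, and they give $R\le2L$.
As $\eta^{-1}-\epsilon^{-0.7}\ge1/(2\epsilon)$, the claim holds if $\xi\ge4L\epsilon$.
Otherwise the heaviest element $v$ has ratios at most $2\xi\le\frac12$.
Lemma~\ref{lem:size}(c) and $\ln(ey)\le y$ give
\[
R\le B_v\sum_x\ln(ex/\eta)+\bigo(\sqrt\xi)+2L\xi\le\xi/\eta+\bigo(\epsilon^{1/4}).
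\]
Finally, $\epsilon^{-0.7}\xi\le4L\epsilon^{0.3}=\bigo(\epsilon^{1/4})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prior} (The lower bound)}

If $\delta$ exceeds an absolute constant, then $Q(\pi,\delta)\le\bigo(\delta\ln n)/I$ and there is nothing to prove.
Otherwise take $\epsilon=\delta$ and $\eta=\delta/s$.
Lemma~\ref{lem:terminal} and Fano's inequality $H\le h(\xi)+\xi\ln n$ give
\[
\E[W(T)]\le\frac{h(\delta)+\delta\ln n}{I}+\frac{\delta}{D\eta}+\bigo(\delta^{1/4}/D).
\]
We conclude by Lemma~\ref{lem:lower} and the equality case of~\eqref{eq:dual}.
\qed

\subsection{Proof of Theorem~\ref{thm:main} (The lower bound)}\label{sec:lowermain}

Here the term $\delta\ln n$ in Fano's inequality is too large, and we use uniformity to avoid it.
Recall that $\delta_0$ is small. Take $\epsilon=\delta_0$, $L=\ln(1/\epsilon)$, $s=2-2/n$ and $\eta=\epsilon/s$. Put
\[
Q=Q(\un,\epsilon),\qquad W_0=W(0)=Q+\frac sD,\qquad\nu=\frac1{4I\eta},\qquad\mathcal E=\Lambda+\frac{\epsilon^{1/4}}I.
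\]
We have $\ln n\le1/(2\epsilon)$, and $0\le R(0)\le2L$ because $\Psi(\un)=\bigo(1)$. Therefore
\begin{equation}\label{eq:W0}
\nu\ge\Big(1-\frac1n\Big)\frac{\ln n}I\ge\frac{\ln n-1}{I},\qquad\frac{\ln n}{I}\le W_0\le\frac{\ln n+L}{I}\le\frac1{\epsilon I}.
\end{equation}
Fix a strategy that fails with probability at most $\delta$.
We may assume $\E[T]\le1/(\epsilon I)$, since otherwise $\E[T]\ge W_0\ge Q$ and we are done.

\begin{lemma}\label{lem:stop}
$\E[W(T)]\le\delta\max\{\nu,W_0\}+\bigo(\epsilon^{1/4}/I)$.
\end{lemma}
\begin{proof}
Let $f_i$ be the number of answers that contradict the element $i$. The final posterior is proportional to $e^{-\ell f_i}$.
Call $i$ \emph{typical} if $\ell|f_i-pT|\le\epsilon^{-2/3}$.
Let $N=\lceil\epsilon^{-1.3}/I\rceil$, so that $\Pr[T>N]\le\epsilon^{0.3}$.

The quantity $\ell(f_{\target}-pT)$ is the position at time $T$ of a random walk.
Its independent steps $\chi$ equal $\ell(1-p)$ with probability $p$ and $-\ell p$ otherwise. They have mean zero, and
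\[
\E\big[\chi^2e^{|\chi|/2}\big]\le p\ell^2\sqrt\Gamma+p^2\ell^2e^{p\ell/2}=\bigo(\theta^2).
\]
So $\E[e^{u\chi}]\le\exp(\bigo(u^2I))$ for $|u|\le\frac12$.
Doob's maximal inequality with $u=\pm\epsilon^{0.65}$ gives
\[
\Pr[T\le N\text{ and }\target\text{ is not typical}]\le2\exp\big(-\epsilon^{-1/60}+\bigo(1)\big)=\bigo(\epsilon^3).
\]
Call a run \emph{good} if the non-typical elements have final posterior mass less than $\epsilon^2$.
By Markov's inequality, a run is good with probability $1-\bigo(\epsilon^{0.3})$.
We bound $W=W(T)$ in three cases.

\emph{Case 1: the run is not good.}
Fano's inequality and~\eqref{eq:W0} give $W\le(\ln2+\xi\ln n)/I+2L/D\le\nu\xi+\bigo(L/I)$.

\emph{Case 2: $\max_iB_i<\epsilon^2$.}
Then $n>\epsilon^{-2}$. All but two of the numbers $\beta_i$ equal their maximum, so
\[
W\le\frac{\ln n}I+\frac{\max_i\beta_i}D\le W_0+\bigo\Big(\frac{L+\ln n}{nD}\Big)\le\xi W_0+\bigo(\epsilon/I).
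\]
The last step uses $(1-\xi)W_0\le\epsilon^2W_0\le\epsilon/I$.

\emph{Case 3: the run is good and $\max_iB_i\ge\epsilon^2$.}
Then the heaviest element is typical, so every typical element has mass at least $\epsilon^2\exp(-2\epsilon^{-2/3})$.
Hence there are at most $\exp(2L+2\epsilon^{-2/3})$ typical elements.
Split the entropy between the heaviest element, the other typical elements and the rest.
Using $h(\xi)\le\xi L+\epsilon$, we get
\[
H\le h(\xi)+\xi\big(\ln2+2L+2\epsilon^{-2/3}\big)+\epsilon^2\ln n\le\tfrac14\epsilon^{-0.7}\xi+2\epsilon.
\]
Lemma~\ref{lem:terminal} and $D\ge4I$ now give $W\le\nu\xi+\bigo(\epsilon^{1/4}/I)$.

The claim follows by taking expectations, since $\E[\xi]\le\delta$ and $\epsilon^{0.3}L=\bigo(\epsilon^{1/4})$.
\end{proof}

By Lemmas~\ref{lem:lower} and~\ref{lem:stop}, $\E[T]\ge W_0-\delta\max\{\nu,W_0\}-\bigo(\mathcal E)$.
We have $\epsilon\nu=s/D+s\kappa/4$, and $W_0\le\nu+(L+1)/I$ by~\eqref{eq:W0}. Hence
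\begin{equation}\label{eq:last}
W_0-\epsilon\max\{\nu,W_0\}\ge Q-\bigo(\mathcal E).
\end{equation}
If $\delta=\epsilon$, this finishes the proof.
Otherwise $\epsilon=1/(2\ln n)$, and so $\nu=(1-\frac1n)\frac{\ln n}{I}\le W_0$.
Then $\E[T]\ge(1-\delta)W_0-\bigo(\mathcal E)$, while~\eqref{eq:last} says that $(1-\epsilon)W_0\ge Q-\bigo(\mathcal E)$.
Together these give $\E[T]\ge\frac{1-\delta}{1-\epsilon}Q-\bigo(\mathcal E)$.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:large}]
By Lemma~\ref{lem:size}(a) and $s=2-2/n$,
\begin{equation}\label{eq:Qlarge}
Q(\un,\delta_0)=\frac{\ln n}I+\frac2D\ln\frac1{2e\delta_0}\pm\bigo\Big(\frac{\ln(n/\delta_0)}{nD}\Big).
\end{equation}
This gives the first claim.
For $\delta_0=1/(2\ln n)$ the second term equals $(2\ln\ln n-2)/D$.
Division by $1-\delta_0$ adds $1/(2I)\pm\bigo(\delta_0^{1/4}/I)$, and $1/(2I)-2/D=\kappa/2=\bigo(1)$.
\end{proof}

\section{Adversarial Target}\label{sec:adv}

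Like the reduction in~\cite{BH}, ours shifts the array at random.
We can afford only a short shift, which makes the target uniform inside an unknown block.
So we first identify the block, during a period in which bisection wastes almost nothing.

Let $n$ be large, $\gamma=n^{-1/10^5}$, $d=\lceil\gamma^2n\rceil$ and $q=\lceil1/\gamma\rceil$.
Let $N=(1+\bigo(\gamma))n$ be the least multiple of $d$ that is at least $n+qd$.
Split $\{1,\dots,N\}$ into $K=\bigo(\gamma^{-2})$ \emph{blocks} of $d$ consecutive positions.
Let $t_0=\lfloor\ln N/(100I)\rfloor$.
A query whose true answer is known in advance is simulated with a private coin.

\begin{mdframed}
\begin{algo}\label{alg:adv}\textup{(One round, with parameter $\delta_1\le\frac1{12}$.)}
\begin{enumerate}
\item Place the array in $\{1,\dots,N\}$ with a uniformly random shift from $\{0,\dots,qd-1\}$.
\item Starting from the uniform prior on $\{1,\dots,N\}$, perform $t_0$ bisection steps. Abort as soon as some element has mass above $N^{-1/4}$.
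\item Select the block of mass above $\frac12$, and abort if there is none. Let $\varphi$ be the posterior conditioned on this block.
\item Represent the positions on each side of the block by one \emph{sentinel} element. Run the strategy of Theorem~\ref{thm:prior} with the prior $\tilde\pi=(\gamma,(1-2\gamma)\varphi,\gamma)$ and failure probability $\delta_1$.
\item Abort if the result is a sentinel. Otherwise return it, with the shift undone.
\end{enumerate}
\end{algo}
\end{mdframed}

The entries of $\varphi$ are at most $2N^{-1/4}\le\gamma$.
So all ratios of $\tilde\pi$ are at least $1$, and Theorem~\ref{thm:prior} applies in step~4.

\subsection{Proof of Theorem~\ref{thm:adv}}

The lower bound follows from $\opt_{\mathrm{adv}}(n,\delta)\ge\opt(\un,\delta)$, Theorem~\ref{thm:main} and~\eqref{eq:Qlarge}.

For the upper bound, fix the target.
After the shift it is uniform on $qd$ consecutive positions, which meet at most $q+1$ blocks.
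At the cost of a factor $1+\gamma$ in all probabilities and expectations, it suffices to analyze steps 2--5 for a target that is uniform on an arbitrary block $b$.
Denote this law by $\Pr^b$, and the law for a uniform target in $\{1,\dots,N\}$ by $\Pr$. Then $\Pr^b\le K\Pr$.

Let $T_1\le t_0$ be the length of step~2.
Each of its queries has $|z|\le\max_iB_i\le N^{-1/4}\le\frac12$.

\paragraph*{The selected block}
By~\eqref{eq:rho}, $\E[\rho^2]\le1+3\theta^2\le e^{6I}$ on both sides of a query.
So $\E\sum_iB_i(T_1)^2\le N^{-0.94}$, and step~2 aborts with $\Pr$-probability at most $N^{-0.44}$.

For a boundary between two blocks, let $M$ be the mass of its lighter side.
A bisection query never splits that side, so $M'\le\rho M$ with the factor $\rho$ of that side.
Here $\E\sqrt\rho$ is the Bhattacharyya coefficient of two coins whose total variation distance is at least $\theta(1-|z|)/2\ge\theta/4$.
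Thus $\E\sqrt\rho\le\sqrt{1-\theta^2/16}\le e^{-I/32}$, and
\[
\E\big[\sqrt{M(t_0)}\,;\,T_1=t_0\big]\le e^{-It_0/32}=\bigo(N^{-1/3200}).
\]
The mass outside a block containing the median is at most the sum of $M$ over all boundaries.
The conditional probability that step~3 does not select the block of the target is at most twice this sum. Hence
\begin{equation}\label{eq:block}
{\Pr}^b[\,b\text{ is not selected}\,]=\bigo(K^2N^{-1/3200})\le\gamma^2.
\end{equation}

\paragraph*{The length of step 2}
As in~\cite{DLU}, give each element a weight $\omega_i$ that starts at $1$.
An answer multiplies it by $1+\theta$ if it agrees with $i$, and by $1-\theta$ otherwise.
Let $\bar\omega$ be the average weight at time $T_1$, so that $B_i(T_1)=\omega_i/(N\bar\omega)$.
Then $\bar\omega$ is the likelihood ratio of the answers under $\Pr$ against fair coin flips, and
\[
\E[\ln\bar\omega]=\E\sum_{t<T_1}\iota(\theta z)\le It_0N^{-1/2}\le N^{-1/3}.
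\]
The mean of the negative part of $\ln\bar\omega$ is at most $\E[(1/\bar\omega-1)^+]$.
This is the total variation distance between the two laws, so it is at most $N^{-1/6}$ by Pinsker's inequality.
Therefore $\E^b[\ln\bar\omega]\le K\,\E[\ln^+\bar\omega]\le\gamma$.

By Wald's identity, $\E^b[\ln\omega_{\target}]=I\,\E^b[T_1]$.
Let $\varphi_b$ be the algorithm's posterior at time $T_1$ conditioned on the block $b$.
It is the true posterior under $\Pr^b$, so
\begin{equation}\label{eq:phase1}
\E^b[H(\varphi_b)]\le\E^b\big[-\ln B_{\target}(T_1)\big]\le\ln N+\gamma-I\,\E^b[T_1].
\end{equation}

\paragraph*{Steps 4 and 5}
For $\tilde\pi$ we have $s=2-2\gamma$, $\Psi\ge0$ and $H(\tilde\pi)\le H(\varphi)+\bigo(\gamma\ln n)$.
If the target had the law $\tilde\pi$, step~4 would thus use at most $H(\varphi)/I+V$ queries in expectation, where
\[
V=\frac2D\ln\frac1{2e\delta_1}+\bigo\Big(\Lambda+\frac{\sqrt{\delta_1}+\gamma\ln n}{I}\Big).
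\]
It would return a sentinel with probability at most $4\gamma$, because the returned element has posterior mass at least $\frac12$.

If $b$ is selected, the true conditional law of the target is at most $\tilde\pi/(1-2\gamma)$ pointwise.
If another block is selected, the target acts as a sentinel, and its law is at most $\tilde\pi/\gamma$.
Combining this with~\eqref{eq:block} and~\eqref{eq:phase1}, we find that a round
\begin{itemize}
\item aborts with probability $\bigo(\gamma)$,
\item returns a wrong element with probability at most $(1+\bigo(\gamma))\delta_1$,
\item uses at most $(1+\bigo(\gamma))(\ln n/I+V)$ queries in expectation.
\end{itemize}
Repeat independent rounds until one does not abort.
This multiplies the last two bounds by $1+\bigo(\gamma)$.
A suitable $\delta_1=(1-\bigo(\gamma))\delta_0$ then makes the failure probability at most $\delta_0$ for every target.
Running this strategy with probability $\frac{1-\delta}{1-\delta_0}$, as in Section~\ref{sec:uppermain}, completes the proof.
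\qed

\appendix
\section{Delegated Proofs}\label{sec:app}

We drop the index $i$ from $A_i,B_i,C_i,a_i,c_i$.

\begin{proof}[Proof of Lemma~\ref{lem:size}]
By symmetry assume $A\le C$, so that $\Psi_i=B\tau(a)+G((1-2C)^+)$.
For $m>0$, the inequalities $\frac2{2m+1}\le\ln(1+\frac1m)\le\frac1m$ give $0\le\tau(m)\le\ln(1+1/m)$. Also
\[
G((1-2C)^+)\le G(B)\le-\ln(1-B^2)\le-B\ln(1-B)=B\ln\Big(1+\frac1{a+c}\Big).
\]
This proves nonnegativity and the first claim in (a).
For $\un$ we have $\Psi_1=\Psi_n=0$ and $m_i=\min\{i-1,n-i\}$, which gives the second.

We have $\tau(m)=\ln(1/m)-2\pm\bigo(\sqrt m)$ for $0<m\le1$, and $\tau(m)=\bigo(1)$ for $m\ge1$.
This accounts for the ratio $a$, if it is present.
If $B<\frac12$, then $c\ge\frac12$ and $G(B)/B=\bigo(1)$, so (b) holds.
If $B\ge\frac12$, then $C\le\frac12$ and $c\le1$, and
\[
G(1-2C)=\ln(1/C)-4\ln2+2h(C)-\ln(1-C).
\]
Since $C=Bc$ and $1/B=1+\bigo(c)$, we obtain $G(1-2C)/B=\ln(1/c)-4\ln2\pm\bigo(\sqrt c)$.
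This proves (b) in the remaining case. It also proves (c), whose hypothesis implies $B\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onesided}]
If $a\le c$, then $A\le\frac12$ and $2(A+B)-1=B-|A-C|$, so the claim follows from~\eqref{eq:g}.

Let $0<c<a$. The first case, applied in the reversed order, gives
\[
\Psi_i=B\tau(c)+\int_A^{A+B}g(-\logit x)\,dx.
\]
We have $g(\logit x)-g(-\logit x)=\phi(1-x)-\phi(x)$ for $\phi(x)=1/x+2\ln x$. Direct integration yields
\[
\int_A^{A+B}\phi(x)\,dx=\ln(1+1/a)+B\big(\tau(a)+\ln(a(a+1))+2\ln B\big),
\]
and the integral of $\phi(1-x)$ is the same expression with $c$ in place of $a$. Therefore
\[
B\tau(a)+[g]_i-\Psi_i=\ln\frac{1+1/c}{1+1/a}-B\ln\frac{a(a+1)}{c(c+1)}=\int_c^a\frac{1-B(2x+1)}{x(1+x)}\,dx.
\]
Since $1=B(1+a+c)$, the last integral equals $B\lambda(a,c)$.
\end{proof}

\end{document}
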